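\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spech}{Spec^h}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\chr}{char}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\bK}{\mathbf K}
\newcommand{\bT}{\mathbf T}
\newcommand{\bD}{\mathbf D}
\newcommand{\rad}{\mathfrak r}
\newcommand{\La}{\Lambda}
\numberwithin{equation}{section}

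\begin{document}

\title[Centers and Support Theory of a Finite Dimensional Algebra]
{On the Centers and Support Theory of \\ a Finite Dimensional Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16E40, 18G80; Secondary 16G10, 18M05, 20C20}
\keywords{Hochschild cohomology, support varieties, Yoneda algebra, graded center}

\begin{abstract}
Support varieties over a finite dimensional algebra $\La$ behave well when its Hochschild cohomology satisfies the finiteness condition (Fg). This condition forces the Yoneda algebra of the simple $\La$-modules to be finite over its center. Erdmann and Solberg proved the converse for Koszul algebras.

We settle the converse for arbitrary algebras: it is true in positive characteristic and false in characteristic zero. The approach follows the idea behind the categorical center of Nakano, Vashaw and Yakimov, in which centrality is tested on the simple objects alone.

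Our main result is that, in characteristic $p$, the Hochschild cohomology ring, the graded center of the derived category and the center of the Yoneda algebra agree up to a bounded power of Frobenius. No finite generation is assumed, and the same holds for every smooth dg algebra. As a consequence, for Gorenstein algebras in characteristic $p$, the condition (Fg) is preserved by arbitrary triangle equivalences of singularity categories.

Applications are given to blocks of finite groups and to finite tensor categories. The counterexample in characteristic zero is a local self-injective algebra of dimension six with the same Yoneda algebra as a commutative complete intersection.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{\ }
The geometric study of modules over a finite group rests on two facts. The cohomology ring is finitely generated, and Quillen's theorem \cite{Q} describes it up to nilpotent elements and $p$-th roots. A general finite dimensional algebra has no tensor product on its modules, and hence no unit object whose cohomology acts on them. Snashall and Solberg \cite{SS} showed that Hochschild cohomology can serve as a substitute. Erdmann, Holloway, Snashall, Solberg and Taillefer \cite{EHSST} then isolated a finiteness condition, (Fg), under which the main theorems on varieties for group representations carry over.

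The condition (Fg) is difficult to verify, because it concerns extensions of bimodules. Extensions between simple modules are usually far more accessible. In this paper we determine when they suffice.

\subsection{\ }\label{1.2}
Let $\La$ be a finite dimensional algebra over a field $k$, with radical $\rad$, and set $S=\La/\rad$. We assume throughout that $S$ is separable over $k$; this is automatic when $k$ is perfect. Denote by $\bD^b(\La)$ the bounded derived category of finite dimensional left $\La$-modules, and by
\[
E^\bullet_\La=\Ext^\bullet_\La(S,S)
\]
the \emph{Yoneda algebra}. The algebra $\La$ satisfies (Fg) if

\smallskip
(Fg) $\HH^\bullet(\La)$ is noetherian and $E^\bullet_\La$ is a finitely generated module over it.
\smallskip

\noindent
The action in question factors through two homomorphisms
\begin{equation}\label{three}
\HH^\bullet(\La)\xrightarrow{\ \chi\ } Z^\bullet(\bD^b(\La))\xrightarrow{\ \ev_S\ } C^\bullet(S).
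\end{equation}
Here $Z^\bullet(\bD^b(\La))$ is the graded center of the derived category, $\chi$ is the characteristic homomorphism, and $C^\bullet(S)$ is the graded center of the ring $E^\bullet_\La$. We write $\chi_S=\ev_S\circ\chi$.

Say that a graded algebra is \emph{finite over its center} if it is a finitely generated module over a subalgebra generated by finitely many homogeneous central elements of positive degree. For $E^\bullet_\La$ this means that $C^\bullet(S)$ is noetherian and $E^\bullet_\La$ is a finitely generated module over it. By \eqref{three}, this is a consequence of (Fg).

\medskip\noindent
\textbf{Problem A.} \emph{If $E^\bullet_\La$ is finite over its center, does $\La$ satisfy \textup{(Fg)}? More generally, how much of the two centers in \eqref{three} is reached by Hochschild cohomology?}

\subsection{\ }
For Koszul algebras, Buchweitz, Green, Snashall and Solberg \cite{BGSS} proved that $\chi_S$ is surjective. Erdmann and Solberg \cite{ES} deduced a positive answer to the first question for this class. For general $\La$, Briggs and G\'elinas \cite{BG} identified the image of $\chi_S$ with the $A_\infty$-center of $E^\bullet_\La$. This gives a criterion for (Fg) in terms of all higher products on $E^\bullet_\La$. To our knowledge it has remained open whether the ordinary product is enough.

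The map $\chi$ is neither injective nor surjective in general; see \cite{KY}. For a block of a finite group, Linckelmann \cite{L1} proved that the middle term of \eqref{three} is noetherian over the block cohomology modulo a nilpotent ideal. That $\chi_S$ has nilpotent kernel is due to Snashall and Solberg \cite{SS}. The difficulty in Problem A lies in the images.

\subsection{\ }
Our starting point is the \emph{categorical center} of Nakano, Vashaw and Yakimov \cite{NVY}. For a finite tensor category, they keep the cohomology classes whose left and right actions agree on the simple objects. They show that this test on generators is enough to construct a support theory and a comparison map for the noncommutative Balmer spectrum. They also observe that centrality on two vertices of a distinguished triangle need not pass to the third, since the filler in a morphism of triangles is not unique.

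We carry this idea over to triangulated categories without a tensor product.

\medskip\noindent
\textbf{Definition.} The \emph{categorical center} $C^\bullet(G)$ of a $k$-linear triangulated category $\bK$ at an object $G$ is the graded center of the ring $\End^\bullet(G)=\bigoplus_{i\in\mathbb Z}\Hom(G,\Sigma^iG)$.
\medskip

In characteristic $p$, the ambiguity in the filler disappears after one takes a $p$-th power. A class that is central on $G$ can therefore be transported through any finite number of triangles. We apply this in the derived category of bimodules, where $\La$ itself is built from simple objects in finitely many steps.

The use of $p$-th powers to make self-maps commute is taken from the proof of the periodicity theorem by Hopkins and Smith \cite{HS}. The closest earlier results on Hochschild cohomology that we know are those of Shamir \cite{Sh} and Jones and McCleary \cite{JM}. For cochains on suitable simply connected finite complexes, they lift powers of central classes in mod $p$ loop space homology by means of a spectral sequence.

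\subsection{\ }
Let $q$ be a power of $p=\chr k>0$. A homomorphism $\phi:R\to R'$ of graded commutative algebras is an \emph{$F$-isomorphism of exponent $q$} if $x^q=0$ for all homogeneous $x\in\ker\phi$, and $y^q\in\operatorname{im}\phi$ for all homogeneous $y\in R'$. Such a map induces a homeomorphism of the spectra $\Spech$ of homogeneous prime ideals. We write $\langle G\rangle_n$ for the objects built from $G$ in at most $n$ steps (Section \ref{cells}).

\medskip\noindent
\textbf{Theorem B.} \emph{Let $\chr k=p>0$, let $n\geq2$, and set $q=p^{n-1}$.}
\begin{enumerate}
\item[(a)] \emph{Let $\bK$ be a $k$-linear triangulated category and $X\in\langle G\rangle_n$. Then the restriction map $C^\bullet(G\oplus X)\to C^\bullet(G)$ is an $F$-isomorphism of exponent $q^2$. In particular, if $G$ generates $\bK$ as a thick subcategory, then $\Spech C^\bullet(G)$ does not depend on the choice of $G$.}
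\item[(b)] \emph{If $\rad^n=0$, then the maps $\chi_S$ and $\ev_S$ in \eqref{three} are $F$-isomorphisms of exponent $q$, and $\chi$ is an $F$-isomorphism of exponent $q^2$.}
\item[(c)] \emph{Let $B$ be a smooth dg algebra with $B\in\langle B\otimes B^{\op}\rangle_n$ in the derived category of bimodules. Then the statements of} (b) \emph{hold for the maps}
\[
\HH^\bullet(B)\longrightarrow Z^\bullet(\Perf B)\longrightarrow C^\bullet(B),
\]
\emph{where $C^\bullet(B)$ is the graded center of $H^\bullet(B)$.}
\end{enumerate}

\medskip
The theorem makes no finite generation assumption, and part (a) does not require an enhancement of $\bK$.

\subsection{\ }
Our second theorem answers the first question of Problem A in positive characteristic. Recall that $\La$ is \emph{Gorenstein} if it has finite injective dimension over itself on both sides. Its \emph{singularity category} is $\bD_{\sg}(\La)=\bD^b(\La)/\Perf\La$. For self-injective $\La$ this is the stable module category.

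\medskip\noindent
\textbf{Theorem C.} \emph{Let $\chr k=p>0$.}
\begin{enumerate}
\item[(a)] \emph{The following are equivalent:}
\begin{enumerate}
\item[(i)] \emph{$\La$ satisfies} (Fg);
\item[(ii)] \emph{$E^\bullet_\La$ is finite over its center;}
\item[(iii)] \emph{$\End^\bullet(G)$ is finite over its center for some generator $G$ of $\bD^b(\La)$.}
\end{enumerate}
\item[(b)] \emph{Let $\La$ and $\Gamma$ be Gorenstein, and suppose that there is a $k$-linear triangle equivalence $\bD_{\sg}(\La)\simeq\bD_{\sg}(\Gamma)$. Then $\La$ satisfies} (Fg) \emph{if and only if $\Gamma$ does. In either case, $\Proj\HH^\bullet(\La)$ and $\Proj\HH^\bullet(\Gamma)$ are homeomorphic.}
\end{enumerate}

\medskip
Invariance of (Fg) was known for derived equivalences \cite{KPS}, and for singular equivalences of Morita type with level between Gorenstein algebras \cite{Sk}. Both proofs use bimodules. In part (b) the equivalence need not come from a bimodule.

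\subsection{\ }
In characteristic zero the answer to the first question is negative.

\medskip\noindent
\textbf{Theorem D.} \emph{Let $\chr k=0$ and}
\[
\La=k\langle a,b\rangle/(a^3,\ b^2,\ ba-ab-a^2b).
\]
\emph{This is a local self-injective algebra of dimension six, and the following hold:}
\begin{enumerate}
\item[(a)] \emph{$E^\bullet_\La$ is isomorphic to the Yoneda algebra of $k[a,b]/(a^3,b^2)$, and is finite over its center.}
\item[(b)] \emph{$\La$ does not satisfy} (Fg).
\item[(c)] \emph{Some homogeneous element of $C^\bullet(S)$ has no positive power in the image of $\ev_S$.}
\end{enumerate}

\medskip
The algebra is a unipotent analogue of the quantum exterior algebras used by Liu and Schulz \cite{LS}. There the twisting parameter can be read off from the Yoneda algebra. Here the twist is invisible in the Yoneda algebra.

\subsection{\ }
Theorem D locates the failure in the second map of \eqref{three}. We have not been able to decide what happens to the first.

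\medskip\noindent
\textbf{Question E.} \emph{Let $\chr k=0$. Does every homogeneous element of $Z^\bullet(\bD^b(\La))$ have a positive power in the image of $\chi$?}

\subsection{Executive Summary}
The roles of the hypotheses are as follows.
\begin{itemize}
\item \emph{Positive characteristic.} Theorems B and C solve Problem A for all $\La$. In particular, (Fg) depends only on the graded ring $E^\bullet_\La$.
\item \emph{Characteristic zero.} Theorem D shows that (Fg) is not determined by the ring $E^\bullet_\La$.
\item \emph{The exponent.} It cannot be bounded independently of $n$ (Remark \ref{exponent}). We do not claim that $p^{n-1}$ is optimal.
\item \emph{Blocks and finite tensor categories.} In characteristic $p$, the variety of a block can be recovered from its Yoneda algebra, and finite generation of cohomology for a finite tensor category is a property of its Yoneda algebra alone (Section \ref{examples}).
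\end{itemize}

\section{Background on generators and ghosts}

\subsection{Graded morphisms}
Let $\bK$ be a $k$-linear triangulated category. We set $\Hom^\bullet(X,Y)=\bigoplus_{i\in\mathbb Z}\Hom(X,\Sigma^iY)$, and write $gf$ for $\Sigma^{|f|}(g)\circ f$. A \emph{generator} is an object contained in no proper thick subcategory.

We call a homogeneous element \emph{even} if its degree is even or $\chr k=2$, and \emph{odd} otherwise. This convention removes all signs from what follows:
\begin{itemize}
\item an odd element of a graded commutative algebra has square zero;
\item an even element of a graded center commutes with every element;
\item if $d$ is the degree of an even element, then $\Sigma^d$ takes distinguished triangles to distinguished triangles, with no change of sign.
\end{itemize}

\subsection{Cells}\label{cells}
Denote by $\langle G\rangle_1$ the class of direct summands of finite sums of shifts of $G$. An object $X$ \emph{has $n$ cells} if there are distinguished triangles
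\begin{equation}\label{tower}
X_{i-1}\xrightarrow{\ v_i\ }X_i\xrightarrow{\ w_i\ }P_i\xrightarrow{\ u_i\ }\Sigma X_{i-1},\qquad 1\leq i\leq n,
\end{equation}
with $X_0=0$, $X_n=X$ and $P_i\in\langle G\rangle_1$. The class $\langle G\rangle_n$ consists of the direct summands of objects with $n$ cells. These classes are closed under finite sums and are unchanged on passing to $\bK^{\op}$. Their union is the thick subcategory generated by $G$; see \cite{BvdB,R}.

We will need the ghost lemma (see e.g.\ \cite{R}) in the following form.

\begin{lemma}\label{ghost}
Let $X\in\langle G\rangle_n$, and let $\theta\in\End^\bullet(X)$ be homogeneous.
\begin{enumerate}
\item[(a)] If $\theta g=0$ for all $g\in\Hom^\bullet(G,X)$, then $\theta^n=0$.
\item[(b)] If $g\theta=0$ for all $g\in\Hom^\bullet(X,G)$, then $\theta^n=0$.
\end{enumerate}
Part \textup{(a)} also holds if the cells are summands of arbitrary coproducts of shifts of $G$.
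\end{lemma}

\begin{proof}
For (a), we show by induction that $\theta^ih=0$ for every $h\in\Hom^\bullet(Y,X)$ such that $Y$ has $i$ cells. By the inductive hypothesis $\theta^{i-1}hv_i=0$. Hence $\theta^{i-1}h=h'w_i$ for some $h'\in\Hom^\bullet(P_i,X)$, and $\theta h'=0$. Now take $h$ to be a split epimorphism onto $X$. Part (b) is part (a) in $\bK^{\op}$.
\end{proof}

\section{Three algebras}

In this section we describe the rings in \eqref{three} and the maps between them. The characteristic is arbitrary.

\subsection{The categorical center and the graded center}
The \emph{graded center} $Z^\bullet(\bK)$ consists in degree $d$ of the natural transformations $\eta:\id\to\Sigma^d$ with $\eta\Sigma=(-1)^d\Sigma\eta$. It is graded commutative, and evaluation at $G$ defines a homomorphism $\ev_G:Z^\bullet(\bK)\to C^\bullet(G)$.

An element of $C^\bullet(G\oplus X)$ commutes with the two projections, so it is a pair $(c_G,c_X)$. The restriction map in Theorem B(a) sends it to $c_G$.

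An even element $z\in C^\bullet(G)$ extends to $\langle G\rangle_1$. It acts diagonally on a sum of shifts of $G$, and there it commutes with every matrix over $\End^\bullet(G)$, in particular with idempotents. We obtain $z_P\in\End^\bullet(P)$ for each $P\in\langle G\rangle_1$, with
\begin{equation}\label{natural}
z_{P'}\,h=h\,z_P\qquad\text{for all }P,P'\in\langle G\rangle_1\text{ and }h\in\Hom^\bullet(P,P').
\end{equation}

\subsection{Hochschild cohomology}
Let $\La^e=\La\otimes\La^{\op}$. Then $\HH^\bullet(\La)$ is the ring $\End^\bullet(\La)$ in $\bD^b(\La^e)$, and $\chi(f)_M=f\otimes^{\mathbf L}_\La M$. Consider the bimodule
\[
U=\Hom_k(S,S)\cong S\otimes S^*.
\]

\begin{lemma}\label{bimod}
Assume that $\rad^n=0$.
\begin{enumerate}
\item[(a)] $\bD^b(\La)=\langle S\rangle_n$, and $\La\in\langle U\rangle_n$ in $\bD^b(\La^e)$.
\item[(b)] For even $z\in C^\bullet(S)$, the class $\widehat z=z\otimes\id_{S^*}$ lies in $C^\bullet(U)$.
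\item[(c)] There is an isomorphism $\Phi:\Hom^\bullet(\La,U)\to E^\bullet_\La$ such that
\[
\Phi(gf)=\Phi(g)\,\chi_S(f)\qquad\text{and}\qquad\Phi(\widehat z\,g)=z\,\Phi(g)
\]
for all $g\in\Hom^\bullet(\La,U)$, $f\in\HH^\bullet(\La)$ and even $z\in C^\bullet(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Filter a bounded complex $X$ by the subcomplexes $\rad^iX$. Each subquotient is a complex of semisimple modules, and is therefore isomorphic to a sum of shifts of semisimple modules. This gives the first statement.

Since $S$ is separable, $S\otimes S^{\op}$ is semisimple, and every simple module over it is a summand of $U$. The bimodules $\rad^i/\rad^{i+1}$ are modules over this algebra, which gives the second statement.

(b) By the K\"unneth formula, $\End^\bullet(U)$ is the graded tensor product of $E^\bullet_\La$ and $\Ext^\bullet_{\La^{\op}}(S^*,S^*)$.

(c) For a complex of bimodules $M$ and a complex of modules $N$, there is an adjunction isomorphism
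\[
\Hom^\bullet_{\bD(\La^e)}\big(M,\Hom_k(S,N)\big)\cong\Hom^\bullet_{\bD(\La)}\big(M\otimes^{\mathbf L}_\La S,\,N\big).
\]
Take $M=\La$ and $N=S$. The two formulas express naturality in $M$ and in $N$.
\end{proof}

\section{Extending central classes}\label{extend}

From here through Section \ref{examples} we assume that $\chr k=p>0$. In this section we prove Theorem B(a). We repeatedly use the identity
\begin{equation}\label{frob}
(L-R)^{p^j}=L^{p^j}-R^{p^j},
\end{equation}
valid for commuting $k$-linear operators $L$ and $R$.

\subsection{Self-maps that cover a central class}
\begin{definition}
Let $y\in C^\bullet(G)$ be even. An element $f\in\End^\bullet(X)$ of the same degree \emph{covers} $y$ if $fg=gy$ for all $g\in\Hom^\bullet(G,X)$.
\end{definition}

If $f$ covers $y$, then $f^j$ covers $y^j$. Moreover, $fg=g\,y_P$ for every $P\in\langle G\rangle_1$ and $g\in\Hom^\bullet(P,X)$.

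\begin{proposition}\label{cover}
Let $z\in C^\bullet(G)$ be even, and let $X$ have $n$ cells as in \eqref{tower}. Set $y=z^{p^{n-1}}$. Then there are $f_i\in\End^\bullet(X_i)$ covering $y$ such that
\begin{equation}\label{ladder}
f_iv_i=v_if_{i-1}\qquad\text{and}\qquad w_if_i=y_{P_i}w_i\qquad\text{for }1\leq i\leq n.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ we have $X_1\cong P_1$, and we take $f_1=z_{X_1}$.

Let $n>1$ and $x=z^{p^{n-2}}$. By induction there are $f'_1,\dots,f'_{n-1}$ covering $x$ and satisfying \eqref{ladder} with $x$ in place of $y$. Regard $u_n$ as an element of $\Hom^1(P_n,X_{n-1})$. Since $f'_{n-1}$ covers $x$, we have $f'_{n-1}u_n=u_nx_{P_n}$. This commutative square extends to a morphism from the last triangle in \eqref{tower} to its shift by the degree of $x$. Thus there is $f'_n\in\End^\bullet(X)$ with
\[
f'_nv_n=v_nf'_{n-1}\qquad\text{and}\qquad w_nf'_n=x_{P_n}w_n.
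\]

The map $f'_n$ need not cover $x$. To measure the failure, define commuting operators on $\Hom^\bullet(G,X)$ by $L(g)=f'_ng$ and $R(g)=gx$, and set $D=L-R$. By \eqref{natural},
\[
w_nD(g)=x_{P_n}(w_ng)-(w_ng)x=0.
\]
Therefore $D(g)=v_ng'$ for some $g'\in\Hom^\bullet(G,X_{n-1})$. As $f'_{n-1}$ covers $x$,
\[
D^2(g)=D(v_ng')=v_n(f'_{n-1}g'-g'x)=0.
\]
Hence $D^p=0$, and $L^p=R^p$ by \eqref{frob}. This says that $(f'_n)^p$ covers $x^p=y$. The maps $f_i=(f'_i)^p$, for $1\leq i\leq n$, have the required properties.
\end{proof}

\begin{corollary}\label{lift}
Let $z\in C^\bullet(G)$ be even, $X\in\langle G\rangle_n$ and $q=p^{n-1}$.
\begin{enumerate}
\item[(a)] There is $f\in\End^\bullet(X)$ with $fg=gz^q$ for all $g\in\Hom^\bullet(G,X)$.
\item[(b)] There is $f\in\End^\bullet(X)$ with $gf=z^qg$ for all $g\in\Hom^\bullet(X,G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $\iota:X\to\widetilde X$ and $\pi:\widetilde X\to X$ with $\pi\iota=\id$, where $\widetilde X$ has $n$ cells. By Proposition \ref{cover}, some $\widetilde f\in\End^\bullet(\widetilde X)$ covers $z^q$. Then $f=\pi\widetilde f\iota$ satisfies $fg=\pi\iota gz^q=gz^q$. Part (b) is part (a) in $\bK^{\op}$.
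\end{proof}

\subsection{Independence of the generator}
One further power makes the covering map central.

\begin{proposition}\label{central}
In the setting of Proposition \ref{cover}, set $q=p^{n-1}$ and $f=f_n$. Then $f^q\in C^\bullet(X)$.
\end{proposition}

\begin{proof}
Define an operator $D_i$ on $\Hom^\bullet(X_i,X)$ by $D_i(h)=fh-hf_i$. We claim that $D_i^{\,i}=0$, where the case $i=0$ holds since $X_0=0$.

By \eqref{ladder}, $D_i(h)v_i=D_{i-1}(hv_i)$. By induction, $D_i^{\,i-1}(h)v_i=0$. Hence $D_i^{\,i-1}(h)=h'w_i$ for some $h'\in\Hom^\bullet(P_i,X)$. Using \eqref{ladder} and the fact that $f$ covers $y$, we get
\[
D_i(h'w_i)=(fh'-h'y_{P_i})\,w_i=0.
\]
This proves the claim. Since $q\geq n$, we have $D_n^{\,q}=0$. By \eqref{frob}, $f^qh=hf^q$ for all $h\in\End^\bullet(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{B(a)}]
Let $(c_G,c_X)$ be a homogeneous element of the kernel. For homogeneous $g\in\Hom^\bullet(G,X)$ we have $c_Xg=\pm gc_G=0$. So $c_X^n=0$ by Lemma \ref{ghost}(a).

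Now let $z\in C^\bullet(G)$ be homogeneous. If $z$ is odd, then $z^{q^2}=0$, so assume that $z$ is even. The object $G\oplus X$ is a summand of an object $Y$ with $n$ cells. Propositions \ref{cover} and \ref{central} give $c\in C^\bullet(Y)$ covering $z^{q^2}$. Being central, $c$ restricts to an element of $C^\bullet(G\oplus X)$. The covering property, applied to the inclusion $G\to Y$, shows that $c_G=z^{q^2}$.

Finally, if $G$ and $G'$ are generators, then both restriction maps out of $C^\bullet(G\oplus G')$ are $F$-isomorphisms.
\end{proof}

\section{From the categorical center to Hochschild cohomology}

In this section we prove parts (b) and (c) of Theorem B. Recall that $n\geq2$ and $q=p^{n-1}\geq n$.

\subsection{A reduction}
\begin{lemma}\label{formal}
Let $H\xrightarrow{\chi}Z\xrightarrow{\varepsilon}C$ be homomorphisms of graded commutative algebras. Assume that $\varepsilon\chi$ is an $F$-isomorphism of exponent $q$, and that $\theta^q=0$ for all homogeneous $\theta\in\ker\varepsilon$. Then $\varepsilon$ and $\chi$ are $F$-isomorphisms of exponents $q$ and $q^2$, respectively.
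\end{lemma}

\begin{proof}
Only the statement about the image of $\chi$ needs an argument. Let $\eta\in Z$ be even. Choose a homogeneous $f$ with $\varepsilon\chi(f)=\varepsilon(\eta)^q$. Then $\chi(f)-\eta^q\in\ker\varepsilon$, so its $q$-th power is zero. By \eqref{frob}, $\chi(f^q)=\eta^{q^2}$. Odd elements have square zero.
\end{proof}

\subsection{Finite dimensional algebras}
\begin{proof}[Proof of Theorem \textup{B(b)}]
Let $z\in C^\bullet(S)$ be even. By Lemma \ref{bimod}(a,b), we may apply Corollary \ref{lift}(b) in $\bD^b(\La^e)$ with $G=U$, $X=\La$ and the class $\widehat z$. We obtain $f\in\HH^\bullet(\La)$ such that
\[
gf=\widehat z^{\,q}g\qquad\text{for all }g\in\Hom^\bullet(\La,U).
\]
Take $g=\Phi^{-1}(1)$ and apply $\Phi$. Lemma \ref{bimod}(c) gives $\chi_S(f)=z^q$.

Next, suppose that $f$ is homogeneous and $\chi_S(f)=0$. By Lemma \ref{bimod}(c), $gf=0$ for all $g\in\Hom^\bullet(\La,U)$. Hence $f^n=0$ by Lemma \ref{ghost}(b). We have shown that $\chi_S$ is an $F$-isomorphism of exponent $q$.

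Finally, let $\theta\in\ker\ev_S$ be homogeneous, and let $X\in\bD^b(\La)$. By naturality, $\theta_Xg=0$ for all $g\in\Hom^\bullet(S,X)$. Since $X\in\langle S\rangle_n$, Lemma \ref{ghost}(a) gives $\theta_X^n=0$. Thus $\theta^n=0$, and Lemma \ref{formal} applies.
\end{proof}

\subsection{Smooth dg algebras}
A dg algebra $B$ is \emph{smooth} if the bimodule $B$ lies in the thick subcategory of $\bD(B^e)$ generated by the free bimodule $B^e=B\otimes B^{\op}$. We have $\Hom^\bullet(B^e,B)=H^\bullet(B)$. The composite map in Theorem B(c) sends $f\in\HH^\bullet(B)$ to $f(1)\in H^\bullet(B)$.

\begin{proof}[Proof of Theorem \textup{B(c)}]
Let $z$ be an even central element of $H^\bullet(B)$. By the K\"unneth formula, $z\otimes1\in C^\bullet(B^e)$. Corollary \ref{lift}(a), with $G=B^e$ and $X=B$, gives $f\in\HH^\bullet(B)$ that acts on $H^\bullet(B)$ as multiplication by $z^q$. So $f(1)=z^q$.

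If $f(1)=0$, then $f$ acts by zero on $H^\bullet(B)$, because it induces a map of $H^\bullet(B)$-bimodules. Hence $f^n=0$ by Lemma \ref{ghost}(a).

Let $\theta\in Z^\bullet(\Perf B)$ be homogeneous with $\theta_B=0$, and let $M\in\Perf B$. Then $\theta_M$ annihilates $\Hom^\bullet(B,M)$. The functor $-\otimes^{\mathbf L}_BM$ sends $B^e$ to $B\otimes M$, which is a coproduct of shifts of $B$. Therefore $M\cong B\otimes_B^{\mathbf L}M$ is a summand of an object with $n$ cells of the kind allowed in the last sentence of Lemma \ref{ghost}. It follows that $\theta_M^n=0$, and Lemma \ref{formal} applies.
\end{proof}

\section{The finite generation condition}

In this section we prove Theorem C. In the definition of an algebra that is finite over its center, we may replace the chosen central elements by their squares, and so take them to be even.

\subsection{The criterion}
\begin{proof}[Proof of Theorem \textup{C(a)}]
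(i)$\Rightarrow$(ii). The noetherian ring $\HH^\bullet(\La)$ is finite over a subalgebra generated by finitely many even elements of positive degree. Their images under $\chi_S$ are central.

(ii)$\Rightarrow$(i). Let $E^\bullet_\La$ be finite over $k[z_1,\dots,z_r]$, where the $z_i\in C^\bullet(S)$ are even. By Theorem B(b), there are $f_i\in\HH^\bullet(\La)$ with $\chi_S(f_i)=z_i^q$. The subalgebra $H=k[f_1,\dots,f_r]$ is commutative and noetherian, and $E^\bullet_\La$ is finite over $H$.

The objects $Y\in\bD^b(\La^e)$ for which $\Hom^\bullet(\La,Y)$ is finite over $H$ form a thick subcategory. It contains $U$ by Lemma \ref{bimod}(c), and hence contains $\La$ by Lemma \ref{bimod}(a). So $\HH^\bullet(\La)$ is finite over $H$, and is therefore noetherian.

(ii)$\Rightarrow$(iii). Take $G=S$.

(iii)$\Rightarrow$(ii). Let $\End^\bullet(G)$ be finite over $k[z_1,\dots,z_r]$, with $z_i\in C^\bullet(G)$ even of positive degree. By Theorem B(a), suitable powers of the $z_i$ extend to elements of $C^\bullet(G\oplus S)$. These generate a noetherian algebra $H$, which acts on both $G$ and $S$. The ring $\End^\bullet(G)$ is finite over $H$.

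The functor $\Hom^\bullet(G,-)$ takes values in $H$-modules through the action on $G$. Its value at $G$ is finite, hence so is its value at $S$. By centrality, the actions of $H$ on $\Hom^\bullet(G,S)$ through $G$ and through $S$ agree. Now view $\Hom^\bullet(-,S)$ as a functor to $H$-modules through the action on $S$. Its value at $G$ is finite, hence so is its value $E^\bullet_\La$ at $S$.
\end{proof}

\subsection{Singularity categories}
Let $\La$ be Gorenstein, of injective dimension $d$. We use three facts due to Buchweitz \cite{Bu}:
\begin{itemize}
\item every object of $\bD_{\sg}(\La)$ is isomorphic to a module;
\item the morphism spaces of $\bD_{\sg}(\La)$ are finite dimensional;
\item for modules $M$ and $N$, the natural map
\begin{equation}\label{tate}
\Ext^i_\La(M,N)\longrightarrow\Hom_{\bD_{\sg}(\La)}(M,\Sigma^iN)
\end{equation}
is bijective when $i>d$.
\end{itemize}
Elements of $Z^\bullet(\bD^b(\La))$ descend to the Verdier quotient. We thus have a homomorphism $\chi_{\sg}:\HH^\bullet(\La)\to Z^\bullet(\bD_{\sg}(\La))$.

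Let $\eta\in Z^\bullet(\bD_{\sg}(\La))$ be even of degree greater than $d$. Denote by $z(\eta)\in E^\bullet_\La$ the preimage of $\eta_S$ under \eqref{tate}. The commutator of $z(\eta)$ with a homogeneous element of $E^\bullet_\La$ has degree greater than $d$ and maps to zero in the singularity category. Hence
\begin{equation}\label{zeta}
z(\eta)\in C^\bullet(S).
\end{equation}

For a graded algebra $R$, write $R^+=k\oplus R^{>0}$.

\begin{proposition}\label{sing}
Let $\La$ be Gorenstein.
\begin{enumerate}
\item[(a)] The map $\chi_{\sg}:\HH^\bullet(\La)^+\to Z^\bullet(\bD_{\sg}(\La))^+$ is an $F$-isomorphism.
\item[(b)] $\La$ satisfies \textup{(Fg)} if and only if there are even $\eta_1,\dots,\eta_r\in Z^{>0}(\bD_{\sg}(\La))$ such that $\bigoplus_{i\geq0}\Hom(X,\Sigma^iX)$ is finite over $k[\eta_1,\dots,\eta_r]$ for every $X\in\bD_{\sg}(\La)$.
\end{enumerate}
\end{proposition}

\begin{proof}
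Choose $n\geq2$ with $\rad^n=0$, set $q=p^{n-1}$, and fix a power $s>d$ of $p$.

(a) Let $f$ be homogeneous of positive degree with $\chi_{\sg}(f)=0$. Then $\chi_S(f^s)=0$ by \eqref{tate}, and so $f^{sq}=0$ by Theorem B(b).

Let $\eta$ be even of positive degree. By \eqref{zeta} and Theorem B(b), there is $f$ with $\chi_S(f)=z(\eta^s)^q$. The element $\chi_{\sg}(f)-\eta^{sq}$ vanishes at $S$. Since $\bD_{\sg}(\La)=\langle S\rangle_n$, its $n$-th power is zero by Lemma \ref{ghost}(a). By \eqref{frob}, $\chi_{\sg}(f^q)=\eta^{sq^2}$. Thus $\chi_{\sg}$ is an $F$-isomorphism of exponent $sq^2$.

(b) Assume (Fg), and choose even $f_1,\dots,f_r$ of positive degree such that $\HH^\bullet(\La)$ is finite over $k[f_1,\dots,f_r]$. By induction on length, $\Ext^\bullet_\La(M,N)$ is finite over this algebra for all modules $M$ and $N$. The three facts above show that the elements $\eta_i=\chi_{\sg}(f_i)$ have the stated property.

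Conversely, given $\eta_1,\dots,\eta_r$, set $z_i=z(\eta_i^s)$. These elements are central by \eqref{zeta}. By \eqref{tate} and the hypothesis for $X=S$, the ideal $E^{>d}_\La$ is finite over $k[z_1,\dots,z_r]$. This ideal has finite codimension, so $E^\bullet_\La$ is finite over its center. Theorem C(a) gives (Fg).
\end{proof}

\begin{proof}[Proof of Theorem \textup{C(b)}]
A triangle equivalence induces an isomorphism of graded centers that is compatible with their actions on graded morphisms. The condition in Proposition \ref{sing}(b) is therefore preserved. The statement about $\Proj$ follows from Proposition \ref{sing}(a), since $\Proj R=\Proj R^+$ for a nonnegatively graded commutative algebra $R$.
\end{proof}

\section{Examples to Theorems B and C}\label{examples}

In this section $k$ is algebraically closed of characteristic $p$.

\subsection{Blocks of finite groups}
Let $B$ be a block of a finite group algebra over $k$, and let $H^\bullet_{\mathrm{bl}}(B)$ be its block cohomology. Linckelmann \cite{L2} proved that $\HH^\bullet(B)$ and $H^\bullet_{\mathrm{bl}}(B)$ have isomorphic varieties. Together with Theorem B(b) and Proposition \ref{sing}(a), this yields the following refinement of the result of \cite{L1} quoted in the introduction.

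\begin{corollary}
The spaces $\Proj C^\bullet(S)$, $\Proj Z^\bullet(\bD^b(B))^+$ and $\Proj Z^\bullet(\bD_{\sg}(B))^+$ are homeomorphic to $\Proj H^\bullet_{\mathrm{bl}}(B)$. In particular, this space is determined by the Yoneda algebra of $B$, and also by the stable module category of $B$ as a $k$-linear triangulated category.
\end{corollary}

\subsection{Finite tensor categories}
Etingof and Ostrik \cite{EO} conjectured that every finite tensor category $\bT$ has finitely generated cohomology. As an abelian category, $\bT$ is the module category of a basic self-injective algebra $\La$. Bergh \cite{Be} proved that $\bT$ has finitely generated cohomology if and only if $\La$ satisfies (Fg). Theorem C now gives a criterion in which the tensor product does not appear.

\begin{corollary}
A finite tensor category over $k$ has finitely generated cohomology if and only if the Yoneda algebra of its simple objects is finite over its center. This property is preserved by $k$-linear triangle equivalences of stable categories, whether or not they are monoidal.
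\end{corollary}

\begin{remark}
The categorical center of \cite{NVY} is likewise independent of the test objects up to Frobenius. Let $g$ be an even cohomology class of $\bT$. Its left and right actions define elements $\mathcal L(g)$ and $\mathcal R(g)$ of the graded center of the stable category. Suppose that they agree on the simple objects, and that $\rad^n=0$. Lemma \ref{ghost} gives $(\mathcal L(g)-\mathcal R(g))^n=0$. By \eqref{frob}, the two actions of $g^{p^{n-1}}$ agree on all objects.
\end{remark}

\section{The case of characteristic zero}

In this section we prove Theorem D. We work at first over an arbitrary field. Fix $m\geq3$, let $R=k[a]/(a^m)$, and let $\sigma$ be the automorphism of $R$ with $\sigma(a)=a+a^2$. Define
\[
\La_m=R\oplus Rb,\qquad b^2=0,\qquad br=\sigma(r)b\quad\text{for }r\in R.
\]
This is a local algebra of dimension $2m$ with one dimensional socle $ka^{m-1}b$, so it is self-injective. Here $S=k$. The algebra of Theorem D is $\La_3$.

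\subsection{The Yoneda algebra}
\begin{proposition}\label{yoneda}
The Yoneda algebras of $\La_m$ and of $k[a,b]/(a^m,b^2)$ are both isomorphic to
\[
\mathsf E=k\langle x,y,w\rangle/(y^2,\ xy-yx,\ xw-wx,\ yw+wy),\qquad |x|=2,\quad |y|=|w|=1.
\]
The algebra $\mathsf E$ is finite over its central subalgebra $k[x,w^2]$.
\end{proposition}

\begin{proof}
For $k[a,b]/(a^m,b^2)$ this follows from the K\"unneth formula. Indeed, since $m\geq3$, the Yoneda algebra of $R$ is $k[x,y]/(y^2)$, and that of $k[b]/(b^2)$ is $k[w]$. The monomials $x^iy^\epsilon w^j$ with $\epsilon\in\{0,1\}$ form a basis of $\mathsf E$, which also proves the last statement.

We connect the two algebras by a family. Let $\sigma_t$ be the $k[t]$-linear automorphism of $R[t]$ with $\sigma_t(a)=a+ta^2$. Define $A=R[t]\oplus R[t]b$ using $\sigma_t$ in place of $\sigma$. Its fibers at $t=1$ and $t=0$ are $\La_m$ and $k[a,b]/(a^m,b^2)$. Set $a_j=\sigma_t^j(a)$. Each $a_j$ is a unit multiple of $a$, and $\sigma_t$ fixes $a^{m-1}$.

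Form a double complex with $P_{ij}=A$ for $i,j\geq0$, in which all maps are right multiplications:
\begin{itemize}
\item $P_{ij}\to P_{i-1,j}$ is multiplication by $a_j$ if $i$ is odd, and by $a^{m-1}$ if $i$ is even;
\item $P_{ij}\to P_{i,j-1}$ is multiplication by $b$.
\end{itemize}
The squares commute because $a_jb=ba_{j-1}$ and $a^{m-1}b=ba^{m-1}$. Since $A$ is free as a right $R[t]$-module, each row is a resolution of $A/Aa=k[t,b]/(b^2)$. The total complex is therefore a free resolution of $k[t]$ over $A$.

All differentials have entries in the ideal $(a,b)$. Hence $\mathcal E=\Ext^\bullet_A(k[t],k[t])$ is free over $k[t]$, with a basis $e_{ij}$ of cohomological degree $i+j$. The resolution is split exact over $k[t]$, so it specializes to a minimal resolution at each $t=c$. Thus $\mathcal E/(t-c)$ is the Yoneda algebra of the fiber at $c$.

Grade $A$ by $\deg a=(1,0)$, $\deg b=(0,1)$ and $\deg t=(-1,0)$. The resolution is graded, and $e_{ij}$ has internal degree $-(\omega(i),j)$, where $\omega(2l)=ml$ and $\omega(2l+1)=ml+1$. Comparing cohomological degrees and $b$-degrees, we find
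\[
e_{ij}\,e_{i'j'}=c(t)\,e_{i+i',\,j+j'}\qquad\text{for some }c(t)\in k[t].
\]
Unless $i$ and $i'$ are both odd, we have $\omega(i)+\omega(i')=\omega(i+i')$. In that case $c(t)$ is constant, and so it equals its value at $t=0$.

It follows that $x=e_{20}$, $y=e_{10}$ and $w=e_{01}$ satisfy the three commutation relations of $\mathsf E$. It also follows that the monomials $x^iy^\epsilon w^j$ form a $k[t]$-basis of $\mathcal E$. Finally, $y$ is inflated along the quotient map $A\to R[t]$, so $y^2=0$. Therefore $\mathcal E\cong\mathsf E\otimes k[t]$, and we set $t=1$.
\end{proof}

\subsection{A module that detects the twist}
Let $\La=\La_m$ and $M=\La/\La b\cong R$. The module $M$ has the free resolution
\[
\cdots\xrightarrow{\ \cdot b\ }\La\xrightarrow{\ \cdot b\ }\La\longrightarrow M.
\]
Since $bM=0$, we get $\Ext^j_\La(M,M)\cong R$ for all $j\geq0$. Write $[r]_j$ for the class corresponding to $r\in R$. It lifts, up to sign, to the chain map whose $i$-th component is right multiplication by $\sigma^i(r)$. In particular,
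\begin{equation}\label{twist}
[a]_0\,[r]_j=[ar]_j\qquad\text{and}\qquad[r]_j\,[a]_0=[\sigma^j(a)r]_j.
\end{equation}

\begin{lemma}\label{detect}
Let $j>0$ and assume that $\sigma^j\neq\id$.
\begin{enumerate}
\item[(a)] If $[r]_j\in C^\bullet(M)$, then $r\in aR$.
\item[(b)] The class $w^j$ is not in the image of $C^\bullet(k\oplus M)\to C^\bullet(k)$, and so it is not in the image of $\ev_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{twist}, $(\sigma^j(a)-a)r=0$. As $\sigma^j(a)\neq a$, the element $r$ is not a unit.

(b) Let $\pi:M\to k$ be the quotient map, and suppose that $(w^j,[r]_j)$ is central. Then $\pi[r]_j=\pm w^j\pi$. The left side is zero by (a).

To see that the right side is nonzero, let $D=k[b]/(b^2)$. The algebra $\La$ is free as a right $D$-module, and $M=\La\otimes_Dk$. Hence $\Ext^\bullet_\La(M,k)=\Ext^\bullet_D(k,k)$, and composition with $\pi$ is restriction to $D$. The class $w$ restricts to a generator of this polynomial ring, so $w^j\pi\neq0$. This is a contradiction.
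\end{proof}

\begin{proof}[Proof of Theorem \textup{D}]
Part (a) is Proposition \ref{yoneda} with $m=3$. In characteristic zero, $\sigma^j(a)=a+ja^2\neq a$ for all $j>0$. So Lemma \ref{detect}(b) gives part (c) for the central element $w^2$.

By Lemma \ref{detect}(a) and \eqref{twist}, every element of $C^{>0}(M)$ is a left multiple of $[a]_0$. The right ideal $[a]_0\Ext^\bullet_\La(M,M)$ has codimension one in each degree. Hence $\Ext^\bullet_\La(M,M)$ is not finite over its center. Under (Fg) it would be finite over the image of $\HH^\bullet(\La)$, which is central. This proves (b).
\end{proof}

\begin{remark}\label{exponent}
In characteristic $p$, the algebra $\La_m$ satisfies (Fg) by Proposition \ref{yoneda} and Theorem C(a). By Lemma \ref{detect}(b), a power $w^j$ can lie in the image of $\chi_S$ only if $\sigma^j=\id$. The $j$-th iterate of $a+a^2$ is a monic polynomial of degree $2^j$, so $\sigma^j\neq\id$ whenever $m>2^j$. The exponents in Theorem B(a,b) therefore cannot be chosen independently of $n$.
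\end{remark}

\end{document}
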